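\documentclass[prx,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Photon-number digits: efficient multi-oscillator control with a single qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Displacements conditioned on one ancilla qubit are universal for any number of oscillators. Universality does not bound the length of a control sequence, and general constructions in the Fock basis grow as a power of the photon number. We show that polylogarithmic growth suffices. Write the photon numbers of $N$ modes, each below $d$, in binary. Any circuit of $G$ qubit gates on these digits can be applied with error $\epsilon$ by $(G+N)\,\mathrm{polylog}[d(G+N)/\epsilon]$ conditional displacements. The sequence uses one qubit, one spare mode and no measurements, and each amplitude is at most $\sqrt d$ times a polylogarithmic factor. Fock states, NOON states, the qudit Fourier transform and the SUM gate between two modes therefore have polylogarithmic cost. For arbitrary states and unitaries the gate count is optimal up to logarithmic factors. The main step is a coherent shift of the photon number by a large amount, built from two phase operators that alternate at Chebyshev nodes.
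\end{abstract}

\maketitle

An oscillator with $d$ usable levels holds $\log_2 d$ qubits. This capacity is the attraction of bosonic hardware, and many bosonic codes are defined directly by their photon numbers~\cite{codes}. To benefit from it, one needs operations whose cost reflects the number of stored qubits rather than the number of levels.

In the weak dispersive regime the fast entangling operation is a conditional displacement. Eickbusch \emph{et al.} used it to control one mode~\cite{ecd}. Diringer \emph{et al.}~\cite{cnod} introduced the conditional not displacement
\begin{equation}
\mathrm{CNOD}(\alpha)=\ket e\bra g\,\mathcal D(\alpha/2)-\ket g\bra e\,\mathcal D(-\alpha/2),
\end{equation}
where $\mathcal D$ is the displacement operator. They showed that these gates and the rotations of a \emph{single} qubit are universal for many modes. Their argument generates a Lie algebra and gives no gate count.

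Explicit constructions based on product formulas or signal processing have lengths that grow polynomially with the cutoff~\cite{compile}. For the Fock state $\ket n$, amplitude amplification takes $O(n^{1/4})$ steps when number-selective gates are supplied~\cite{fock}, and numerically optimized lenses need a Kerr gate~\cite{lens}. Zhou and Lucas found that conditional displacements are inefficient for some very large cat states~\cite{zhou}. Logarithmic costs are known for information stored on a phase-space grid~\cite{hastrup,brenner,furches}. Such a transfer could be combined with a quantum Hermite transform~\cite{qht,circular} to reach the Fock basis, but that route passes through a register of at least $\log_2d$ qubits.

We show that no register is needed. Let $d$ be a power of two, and let $\mathcal H$ be spanned by the states $\ket{n_1,\dots,n_N}$ with all $n_i<d$. The binary digits of the $n_i$ identify $\mathcal H$ with $N\log_2d$ qubits. Our main result is the following.

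\emph{Let $U$ be a circuit of $G$ one- and two-qubit gates on these digits, let $0<\epsilon\le1/2$, and put $\Lambda=\ln[2d(G+N)/\epsilon]$. There is a sequence $\mathcal C$ of qubit rotations and at most $(G+N)\Lambda^{O(1)}$ single-mode CNODs, each with $|\alpha|\le\sqrt d\,\Lambda^{O(1)}$, such that up to a fixed global phase}
\begin{equation}\label{main}
\big\|\,\mathcal C\ket{\psi}\ket{0,g}-(U\ket\psi)\ket{0,g}\,\big\|\le\epsilon
\end{equation}
\emph{for every unit vector $\ket\psi\in\mathcal H$. Here $\ket{0,g}$ is the vacuum of one spare mode together with the ground state of the qubit. After every gate, the state is within $\epsilon$ of one with at most $d\Lambda^{O(1)}$ photons per mode.}

Every ancilla-free qubit circuit thus becomes a control sequence. Table~\ref{tab} lists examples, using standard circuits~\cite{draper,shende}. For structured targets the count is exponentially smaller than a power of $d$. For generic targets it meets a counting bound up to logarithmic factors. The amplitudes are also nearly minimal, because preparing $\ket{d-1}$ requires $\sum|\alpha|=\Omega(\sqrt d)$ (Appendix~\ref{lower}).

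\begin{table}[b]
\begin{tabular}{l|cc}
\textbf{Target} & $G$ & \textbf{CNODs}\\ \hline\hline
Fock or NOON state & $O(\log d)$ & $\mathrm{polylog}(d/\epsilon)$\\
Fourier transform, SUM & $O(\log^2d)$ & $\mathrm{polylog}(d/\epsilon)$\\
Any state & $O(D)$ & $D\,\mathrm{polylog}(D/\epsilon)$\\
Any unitary & $O(D^2)$ & $D^2\,\mathrm{polylog}(D/\epsilon)$\\ \hline
\end{tabular}
\caption{Consequences of Eq.~\eqref{main}, with $D=d^N$. SUM maps $\ket{m,n}$ to $\ket{m,m+n\bmod d}$.}
\label{tab}
\end{table}

The difficulty lies in changing a high digit. This moves the photon number by $s\sim d$, coherently for about $d$ different inputs, whereas a displacement spreads each Fock state over many levels.

We obtain the shift from the two-mode phase of Shapiro and Wagner~\cite{phase}. Let $a$ be a data mode and $b$ the spare mode. The real and imaginary parts of $a^\dagger+b$ commute, so we may write
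\begin{equation}
a^\dagger+b=\sqrt u\,e^{i\varphi}.
\end{equation}
The unitary $e^{is\varphi}$ raises $n_a-n_b$ by exactly $s$. In the plane of $a^\dagger+b$, the state $\ket{k,0}$ is a ring of radius $\sqrt k$ with winding number $k$. Such rings also underlie the Hermite transform of Ref.~\cite{circular}. The gate $e^{is\varphi}$ changes the winding but not the radius, so its overlap with $\ket{k+s,0}$ is tiny once $s\gg\sqrt k$.

The phase $\varphi'$ of $a^\dagger-b$ raises $n_a-n_b$ in the same way, but it does move the ring. We alternate between the two phases,
\begin{equation}\label{K}
K=e^{is_m\varphi}\cdots e^{is_3\varphi}\,e^{is_2\varphi'}\,e^{is_1\varphi},
\end{equation}
with $m$ odd and $s_j=t_j-t_{j-1}$, where $t_j$ is the integer nearest to $s\sin^2(\pi j/2m)$. These are the switching times of Uhrig's decoupling sequence~\cite{uhrig}, here measured in photons. A logarithmic $m$ makes $\bra{k+s,0}K\ket{k,0}$ real and larger than a constant, for all $k$ in a wide range at once. Amplitude amplification on the vacuum of $b$ then completes the shift (Appendix~\ref{shifts}).

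It remains to apply $e^{is\varphi}$ cheaply. Direct signal processing would need a degree that grows with $s$. We instead evaluate the phase on a fine grid modulo small primes, and join overlapping grids with commutators, in the manner of Barrington's branching programs~\cite{barrington}. The same commutators read any digit of the photon number (Appendices~\ref{words} and~\ref{cutoffs}). Reading a digit and then shifting by $\pm$ half its weight moves that digit into the qubit, where it can be rotated (Appendix~\ref{assembly}).

Reference~\cite{cnod} finds $|\alpha|\propto A\chi\tau^2$ for a short pulse of strength $A$ and duration $\tau$ at dispersive shift $\chi$. Where that law holds, the drive time for one digit gate is $d^{1/4}\Lambda^{O(1)}/\sqrt{A\chi}$. There is no conflict with Ref.~\cite{zhou}, whose bound applies above a threshold cat size, since our count grows with $\log d$.

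The result concerns ideal gates and is asymptotic. We have not optimized the powers of $\Lambda$, and for a few photons numerical pulse design will be far shorter. The photon bound does not include the transient displacement inside a CNOD pulse. Whether the spare mode can be removed at the same amplitudes remains open.

\appendix

\section{Conventions}

We take $\sigma_z\ket g=\ket g$, so that $\mathrm{CNOD}(\alpha)=-i\sigma_y\mathcal D(\alpha\sigma_z/2)$. If $q$ is a real combination of quadratures of two modes, $e^{iq\sigma_z}$ costs two CNODs, with amplitudes proportional to the coefficients of $q$.

Set $\lambda=C_0\Lambda$ and $\delta=e^{-\lambda}$, where $C_0$ is a large constant fixed at the end. Other constants and exponents do not depend on $C_0$, and $C,c>0$ may change from line to line. The sign $\approx$ means equality up to a norm error $\delta(d\lambda)^{O(1)}$. All ranges and ratios of scales below are at most $(d\lambda)^{O(1)}$, so their logarithms are $O(\lambda)$.

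A \emph{block} is a sequence of qubit rotations and $\lambda^{O(1)}$ CNODs with amplitudes at most $\sqrt d\,\lambda^{O(1)}$. Global phases that do not depend on the input are dropped.

\section{Functions of commuting variables}\label{words}

A \emph{word} in $h\in\mathbb R^2$ is a product of constant $SU(2)$ matrices and calls $e^{i(\omega\cdot h)\sigma_z}$. It is \emph{short} if it has $\lambda^{O(1)}$ calls, and its \emph{bandwidth} is the largest $|\omega|$. The inverse of a word is a word.

Later $h$ is replaced by commuting self-adjoint operators. If a word approximates a unitary function on a set, its error on a state is at most its error on that set plus twice the norm of the spectral component outside the set.

\subsection{Trigonometric phases}\label{trig}

\emph{Let $f=\sum_jc_j\cos(\omega_j\cdot h+\phi_j)$ have $\lambda^{O(1)}$ terms with $c_j=O(1)$. Then $e^{if\sigma_z}$ is $\approx$ a short word of bandwidth at most $\max|\omega_j|$, for all $h$.}

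This is standard signal processing. It suffices to treat one term $c_j\cos\xi$. Truncating and rescaling the Jacobi--Anger series gives a trigonometric polynomial $p(\xi)$ of degree $n=O(\lambda)$ with $|p|\le1$ and $|p-e^{ic_j\cos\xi}|\le\delta^2$. The Fej\'er--Riesz theorem gives $q$ of degree at most $n$ with $|p|^2+|q|^2=1$, so $|q|\le2\delta$. The matrix with columns $(p,q)$ and $(-\bar q,\bar p)$ is an $SU(2)$-valued Laurent polynomial of degree at most $n$ in $e^{i\xi}$. Every such polynomial is a constant times at most $2n$ conjugates of $e^{i\xi\sigma_z/2}$~\cite{haah}.

We will also use \emph{smoothing}. Convolve a bounded function of period $T$ with a Gaussian of width $\eta T/\sqrt{2\lambda}$, and discard the harmonics above $\lambda/\eta$. Both Gaussian tails are $\approx0$. The result is a trigonometric polynomial with bounded coefficients, and it is $\approx$ the original wherever the original is affine within distance $\eta T$. The same holds in two variables.

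Smoothing a square wave gives a \emph{switch}. This is a short word in one variable that is $\approx$ a chosen $W\in SU(2)$ on one arc of the period and $\approx I$ on another. The arcs must be separated by a fixed fraction of $T$, and the bandwidth is $\lambda^{O(1)}/T$.

\subsection{Selection}\label{select}

For $B_0,B_1,V\in SU(2)$ define
\begin{equation}\label{sel}
\mathrm{Sel}=\sigma_xB_0^{-1}\sigma_x\;VB_0B_1^{-1}V^{-1}\;B_1 .
\end{equation}
If $B$ is diagonal then $\sigma_xB^{-1}\sigma_x=B$. Substitution gives $\mathrm{Sel}=B^2$ in each of three cases:

(i) $V=I$ and $B_0=B$, for any $B_1$;

(ii) $V=i\sigma_x$ and $B_1=B$, for any $B_0$;

(iii) $B_0=B_1=B$, for any $V$.

\noindent Hence two words that give $e^{if\sigma_z/2}$ on overlapping sets can be merged into one that gives $e^{if\sigma_z}$ on the union. The selector $V$ must take its prescribed value only where one of the two words is invalid. A merge multiplies length and error by a constant, so a tree of depth $O(\log\lambda)$ preserves both shortness and $\approx$.

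\subsection{Windows and digits}\label{windows}

Every element of $SU(2)$ is a group commutator, since $e^{i\gamma\sigma_z}$ is the commutator of $e^{i\gamma\sigma_z/2}$ and $i\sigma_x$. Expand a target $W$ along a balanced tree of commutators with $n$ leaves. The product has $O(n^2)$ factors. It equals $W$ if every leaf takes its assigned value, and it equals $I$ if any leaf is $I$, whatever the other leaves are.

\emph{Let $T=2^{J+3}r$ with $J\ge0$ an integer. There is a short word of bandwidth $\lambda^{O(1)}/r$ that is $\approx W$ when $h$ is within $r$ of $T\mathbb Z^2$, and $\approx I$ when the distance is at least $2r$.} Distances are in the maximum norm.

For each coordinate $h_i$ and each $0\le l\le J$, take as a leaf a switch of period $2^{l+3}r$. It has its assigned value for $|h_i|\le2^lr$ and is $I$ for $2^{l+1}r\le|h_i|\le2^{l+2}r$. The latter intervals cover $2r\le|h_i|\le T/2$, which proves the claim. We call this word a \emph{window} of radius $r$, and use it in one variable as well.

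\emph{For an integer variable $n$, there is a short word that is $\approx W$ if digit $j$ of $n$ is $1$ and $\approx I$ if it is $0$.}

The digit is $1$ when $n$ lies in $(2^j-\frac12,2^{j+1}-\frac12)$ modulo $T=2^{j+1}$. For $r=2^{-2},\dots,2^{j-2}$, center a window of radius $r$ at distance $2r$ inside each end of this interval. These windows cover all its integers, and the doubled windows contain no other integers. Multiplying by constants, arrange that each window gives $I$ inside and its assigned leaf value outside. A commutator tree then gives $I$ for digit $1$ and $W^{-1}$ for digit $0$. Multiply the result by $W$.

\subsection{Analytic phases}\label{analytic}

\emph{Let $f$ be holomorphic on a polydisc of radius $8R$ with real center, real at real points, and bounded by $M\ge1$. Then $e^{if\sigma_z}$ is $\approx$ a short word of bandwidth $\lambda^{O(1)}M/R$ on the concentric real square of half-width $R$.}

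Translate and rescale so that the center is $0$ and $R=M$. By Cauchy's estimates, the Taylor polynomial $F$ of $f/4$ of some degree $m=O(\lambda)$ is $\approx f/4$ on the square, and $\nabla F=O(1)$ for $|h|_\infty\le3M$. Fix $\nu\in\{0,\frac12\}^2$, and consider the points of the square of the form
\begin{equation}\label{good}
h=n+\nu+y,\qquad n\in\mathbb Z^2,\quad|y|_\infty\le3/8 .
\end{equation}

First we treat $F(n+\nu)$, a real polynomial in $n$. Let $Q$ be the product of the first $O(\lambda^2)$ primes, taking enough of them that $Q\ge(m+1)^2(3M)^m/\delta$. Each prime is at most $\lambda^{O(1)}$. Rounding the coefficients gives $F(n+\nu)\approx2\pi P(n)/Q$ for an integer polynomial $P$. Write $1/Q=\sum_pc_p/p$ with integers $c_p$. Modulo $2\pi$,
\begin{equation}
F(n+\nu)\approx\sum_{p|Q}\theta_p(n),\qquad\theta_p(n)=2\pi\{c_pP(n)/p\},
\end{equation}
where $\{\cdot\}$ is the fractional part. Each $\theta_p$ is bounded and has period $p$ in both coordinates. Extend it as a constant on the unit cell around $n+\nu$, and smooth it with $\eta=1/(8p)$. This gives a trigonometric polynomial with $\lambda^{O(1)}$ terms that is $\approx\theta_p(n)$ at the points~\eqref{good}.

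Next we treat $F(h)-F(h-y)$. Smoothed sawtooth waves of periods $1$ and $3M$ give $\tilde y\approx y$ and $\tilde h\approx h$ at these points, with $|\tilde y|_\infty\le1$ and $|\tilde h|_\infty\le2M$ everywhere. Thus $F(\tilde h)-F(\tilde h-\tilde y)$ is a trigonometric polynomial of degree $\lambda^{O(1)}$ in the four angles $2\pi h_i$ and $2\pi h_i/3M$. The gradient bound makes it $O(1)$ for all values of these angles, so its coefficients are $O(1)$.

Section~\ref{trig} applied to the sum of both parts gives $e^{iF\sigma_z}$ at the points~\eqref{good}. We merge the four choices of $\nu$ by Eq.~\eqref{sel}, first in $h_1$ and then in $h_2$. The selector is a switch equal to $I$ within $1/8$ of the integers and to $i\sigma_x$ within $1/8$ of the half-integers. Elsewhere both grids are valid. The two merges give $e^{4iF\sigma_z}\approx e^{if\sigma_z}$ on the whole square.

\subsection{The polar angle}\label{angle}

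\emph{Let $\varphi$ be the polar angle of $h$, let $s\neq0$ be an integer and let $W\in SU(2)$. On an annulus $r\le|h|\le R$,}
\begin{equation}
J_s(W)=e^{is\varphi\sigma_z/2}\,W\,e^{-is\varphi\sigma_z/2}
\end{equation}
\emph{is $\approx$ a short word of bandwidth $\lambda^{O(1)}|s|/r$. The same then holds for $e^{is\varphi\sigma_z}=J_s(i\sigma_x)(i\sigma_x)^{-1}$.}

Let $\Omega$ be one of the sectors $\Omega_0=\{|\varphi|\le3\pi/4\}$ and $\Omega_1=\{|\varphi-\pi|\le3\pi/4\}$, and let $f=s\varphi/2$ with the indicated branch. Alternatively, let $\Omega$ be the union of the cones $|\varphi|\le\pi/4$ and $|\varphi-\pi|\le\pi/4$, with $f$ a bounded constant on each. In all cases $f$ extends from each $h\in\Omega$ to a polydisc of radius $c|h|$, where it is $O(|s|)$.

Cover the annulus by $O(\lambda)$ shells $2^{j-1}\le|h|_\infty\le2^{j+1}$. Cover each shell by a grid of $O(1)$ overlapping squares, small enough for Sec.~\ref{analytic} to apply to those that meet $\Omega$ in the shell. Merge the squares of a shell using switches in $h_1$ and $h_2$. Then merge the shells along a balanced tree, separating shells up to $j$ from the higher ones with a window of radius $2^j$. A leaf at depth $t$ is built for $f/2^t$. The depth is $O(\log\lambda)$, so we obtain a short word for $e^{if\sigma_z}$ on the part of the annulus in $\Omega$.

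This gives words $C_i\approx e^{is\varphi\sigma_z/2}$ on $\Omega_i$. After a constant change of axis, it also gives a word $V$ that is $\approx W$ on the first cone and $\approx I$ on the second. Consider
\begin{equation}
(C_0VC_0^{-1})\,(C_1V^{-1}WC_1^{-1}).
\end{equation}
On the first cone the second factor is $\approx I$, and on the second cone the first factor is. Elsewhere $C_1\approx\pm C_0$ and $V$ cancels. In every case the product is $\approx J_s(W)$.

\section{Photon-number control}\label{cutoffs}

\subsection{Cutoffs}\label{tails}

\emph{Suppose two modes hold at most $E\ge\lambda$ photons. Then every normalized quadrature is at most $C\sqrt E$ in magnitude, apart from a component $\approx0$. After rotations and CNODs on these modes with $\sum|\alpha|=\ell$, the state is $\approx$ one with at most $C(E+\ell^2)$ photons.}

The first claim is Markov's inequality applied to $\|q^j\psi\|\le[2(E+j)]^{j/2}$ with $j=\lceil\lambda\rceil$.

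A CNOD moves the spectral support of a normalized quadrature by at most $|\alpha|$. The output quadratures are therefore at most $C(\sqrt E+\ell)$, apart from components $\approx0$. A heterodyne outcome $z\in\mathbb C^2$ adds Gaussian noise to each quadrature, so $|z|^2>r^2=C(E+\ell^2)$ has probability $O(\delta^2)$. The operator of this event is a function of the total photon number $n$. Its value is the probability that a Gamma variable of shape $n+2$ exceeds $r^2$, which is at least $1/2$ for $n\ge r^2$. Hence $n\ge r^2$ has probability $O(\delta^2)$.

\subsection{Digits and vacuum phases}\label{digits}

For $|\theta|\le\pi/2$ we use the familiar factorization of a rotation into shears, which also drives Ref.~\cite{qht}:
\begin{equation}
e^{-i\theta(x^2+p^2)/2}=e^{-itx^2/2}\,e^{-i\sin\theta\,p^2/2}\,e^{-itx^2/2},
\end{equation}
where $t=\tan(\theta/2)$. All exponents are odd in $\theta$, so the identity still holds with each of them multiplied by $\sigma_z$.

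Let the input have at most $E=d\lambda^{O(1)}$ photons. The variable of each shear is a bounded combination of input quadratures, so it is effectively at most $R=C\sqrt E$. Section~\ref{analytic} with $M=O(R^2)$ implements the shear with bandwidth $\sqrt E\,\lambda^{O(1)}$. Thus $e^{i\theta n\sigma_z}$ is $\approx$ a block on these inputs, for every $\theta$, by periodicity and at most two applications.

This gate conserves $n$, so every short word in $n$ is available. By Sec.~\ref{windows} we obtain $W^\beta$, where $\beta$ is any digit of $n$. A window of radius $1/4$ and period above $2E$ gives $W^{\Pi_0}$, where $\Pi_0$ projects on the vacuum of mode $b$.

A geometric phase removes the dependence on the qubit. Conjugating $e^{i\kappa x_a\sigma_z}$ by $(i\sigma_x)^{\Pi_0}$ gives $e^{i\kappa x_a(1-2\Pi_0)\sigma_z}$. Its group commutator with $e^{ip_a\sigma_z}$ is $e^{-i\kappa(1-2\Pi_0)}$. We therefore have blocks for $e^{i\theta\Pi_0}$ and for
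\begin{equation}
e^{i\theta\Pi_0\ket g\bra g}=e^{i\theta\Pi_0/2}e^{i\theta\Pi_0\sigma_z/2}.
\end{equation}

\subsection{Amplification}\label{amplify}

We use fixed-point amplitude amplification~\cite{gslw} in the following form. Let $K$ be unitary and $\Pi$ a projector. For $c_*>0$ there is a sequence of $O(\lambda/c_*)$ gates $K$, $K^\dagger$ and $e^{i\theta\Pi}$, with phases depending only on $c_*$ and $\delta$, that has this property. Whenever unit vectors $v,v'$ in the range of $\Pi$ obey
\begin{equation}\label{svd}
\Pi Kv=c'v',\qquad\Pi K^\dagger v'=c'v,\qquad c'\ge c_*,
\end{equation}
it maps $v$ to within $\delta$ of $v'$, up to a fixed phase.

\emph{Let $\Pi$ be $\Pi_0$ or $\Pi_0\ket g\bra g$, let $c_*\ge\lambda^{-O(1)}$, and let $v,v'$ have at most $d\lambda^{O(1)}$ photons. If a block is $\approx K$ on $v$ and its inverse is $\approx K^\dagger$ on $v'$, then the amplified sequence is $\approx$ a block on $v$.}

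Each phase gate adds a multiple of $v$ or $v'$ with coefficient at most $2$. Every ideal intermediate state is therefore a combination of $v$ and $K^\dagger v'$, or of $Kv$ and $v'$, with coefficients at most $\lambda^{O(1)}$. The block is accurate on the first pair and its inverse on the second. By Sec.~\ref{tails} all four vectors are $\approx$ states with at most $d\lambda^{O(1)}$ photons, so the phase gates of Sec.~\ref{digits} are accurate on them.

\section{Photon-number shifts}\label{shifts}

\subsection{Two-mode representation}

Take $h$ to be the real and imaginary parts of $a^\dagger+b=\sqrt u\,e^{i\varphi}$. Wavefunctions are normalized with $du\,d\varphi/2\pi$, and $L=n_a-n_b=-i\partial_\varphi$. Since $\ket{k,0}=(a^\dagger+b)^k\ket{0,0}/\sqrt{k!}$, its wavefunction is $f_k(u)e^{ik\varphi}$ with
\begin{equation}
f_k(u)=u^{k/2}e^{-u/2}/\sqrt{k!}.
\end{equation}
In the sector $L=\ell\ge0$, the operator $u=n_a+n_b+1+ab+a^\dagger b^\dagger$ obeys the Laguerre recurrence. Hence $\ket{\ell+j,j}$ has radial function proportional to $u^{\ell/2}L_j^{(\ell)}(u)e^{-u/2}$.

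We use the Mellin transform $\hat f(z)=\int_0^\infty f(u)u^{z-1/2}du$, for which
\begin{equation}\label{planch}
\int|f|^2u^{2x}du=\int|\hat f(x+iy)|^2\frac{dy}{2\pi}.
\end{equation}
Put $\Gamma_\ell(z)=2^z\Gamma(\frac{\ell+1}2+z)$. Then $\hat f_k$ is a positive multiple of $\Gamma_k$. The generating function $\sum_jt^ju^{\ell/2}L_j^{(\ell)}(u)e^{-u/2}$ has a transform proportional to
\begin{equation}
\Gamma_\ell(z)\,(1-t^2)^{-(\ell+1)/2}\Big(\frac{1-t}{1+t}\Big)^z .
\end{equation}
Apart from $\Gamma_\ell$, this is invariant under $(t,z)\to(-t,-z)$. The parity $\mathcal P=(-1)^{n_b}$ therefore acts in this sector as
\begin{equation}\label{parity}
\hat f(z)\mapsto\rho_\ell(z)\hat f(-z),\qquad\rho_\ell(z)=\Gamma_\ell(z)/\Gamma_\ell(-z).
\end{equation}
Also $e^{i\varphi'}=\mathcal Pe^{i\varphi}\mathcal P$. A word for $\varphi$ becomes a word for $\varphi'$ when the displacements of $b$ are reversed, so $\mathcal P$ is never applied as a gate.

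\subsection{Large shifts}\label{large}

Let $k_0=C\lambda^2$ be a sufficiently large even integer.

\emph{For integers $s\ge1$ and $\max(8s,k_0)\le k_-\le k_+\le d\lambda^{O(1)}$, there is a block $S_s$ with}
\begin{equation}\label{shift}
S_s\ket{k,0,\sigma}\approx\ket{k+\sigma s,0,\sigma}
\end{equation}
\emph{for all $k_-\le k\le k_+$ and both eigenvalues $\sigma=\pm1$ of $\sigma_z$.}

Let $m$ be the odd integer in $[2\lambda,2\lambda+2)$. We analyze Eq.~\eqref{K} on $\ket{k,0}$ for $k\ge k_0/2$ and $|s|\le k/4$, allowing any monotone integers $t_j$ within $1/2$ of $s\sin^2(\pi j/2m)$. This covers both signs of the shift, and also $K^\dagger$ acting on the target state.

Write $K=e^{is_m\varphi}\mathcal P\cdots\mathcal Pe^{is_1\varphi}$ and $\ell_j=k+t_j$. The phase gates do not change the radial function, and the $j$th parity acts in the sector $\ell_j$. By Eq.~\eqref{parity} and induction, the radial function after $j$ parities satisfies
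\begin{equation}\label{radial}
\hat f^{(j)}=\hat f_k\;\frac{\rho_{\ell_j}}{\rho_{\ell_{j-1}}}\,\frac{\rho_{\ell_{j-2}}}{\rho_{\ell_{j-3}}}\cdots .
\end{equation}
The last ratio is $\rho_{\ell_1}/\rho_{\ell_0}$ for odd $j$ and $\rho_{\ell_2}/\rho_{\ell_1}$ for even $j$.

\emph{Localization.} The digamma function $\Psi$ obeys $|\Psi'(w)|\le2/\mathrm{Re}\,w$ for $\mathrm{Re}\,w\ge1$. With $w=\frac{\ell+1}2+iy$,
\begin{equation}
\partial_\ell\ln|\rho_\ell(x+iy)|=\tfrac12\mathrm{Re}\,[\Psi(w+x)-\Psi(w-x)].
\end{equation}
This is $O(|x|/k)$ for $|x|\le k/8$ and $\ell\ge3k/4$. Since $\sum_j|\ell_j-\ell_{j-1}|=|s|$, the product of ratios in Eq.~\eqref{radial} is holomorphic and bounded by $e^{C|x|}$ in this strip. The Paley--Wiener theorem and Eq.~\eqref{planch} give
\begin{equation}
\int|f^{(j)}|^2u^{2x}du\le e^{2C|x|}\,\Gamma(k+1+2x)/k! .
\end{equation}
At $x=\pm k/8$ the right side is at most $(Ck)^{k/4}$ and $(C/k)^{k/4}$, respectively. By Markov's inequality,
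\begin{equation}\label{ring}
k/C\le u\le Ck
\end{equation}
except with probability $2e^{-k}$, for every $j$.

\emph{Overlap.} Let $\vartheta_\ell(y)$ be the continuous odd argument of $\Gamma_\ell(iy)$, so that $\rho_\ell(iy)=e^{2i\vartheta_\ell(y)}$. Let $p_k(y)=|\hat f_k(iy)|^2/2\pi$, an even probability density. Equation~\eqref{radial} with $j=m-1$ gives
\begin{align}
\bra{k+s,0}K\ket{k,0}&=\int\sqrt{p_kp_{k+s}}\,\cos\Phi\;dy,\label{overlap}\\
\Phi(y)&=\sum_{j=0}^m(-1)^jw_j\,\vartheta_{\ell_j}(y),
\end{align}
where $w_0=w_m=1$ and the other $w_j$ equal $2$. The sine term vanishes because $\Phi$ is odd, so the overlap is real.

By discrete cosine orthogonality, $\sum_j(-1)^jw_jP(\cos\frac{\pi j}m)=0$ for every polynomial $P$ of degree below $m$. In particular constants cancel, and
\begin{equation}
\Phi'(y)=\mathrm{Re}\sum_j(-1)^jw_j\,\Psi\big(\tfrac{k+t_j+1}2+iy\big).
\end{equation}
As a function of complex $t$, the digamma term has derivative $O(1/k)$ on $|t|\le k/2$, uniformly in $y$. Replacing $t_j$ by $s(1-\cos\frac{\pi j}m)/2$ changes it by $O(1/k)$. Replacing it next by its Taylor polynomial of degree $m-1$ changes it by $O(2^{-m})$ on $|t|\le k/4$. The sum of the polynomial terms vanishes, and $2^{-m}\le1/k$. Hence $|\Phi(y)|\le Cm|y|/k$.

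The variance of $p_k$ is $\|(u\partial_u+\frac12)f_k\|^2=(k+1)/4$. The product formula for the Gamma function gives
\begin{equation}
\frac{p_k(y)}{p_k(0)}=\prod_{n\ge0}\Big[1+\frac{y^2}{(n+\frac{k+1}2)^2}\Big]^{-1},
\end{equation}
which lies between $e^{-4y^2/(k+1)}$ and $1$. Chebyshev's inequality then forces $p_k(0)\ge c/\sqrt k$. Both $p_k$ and $p_{k+s}$ thus exceed $c/\sqrt k$ on $|y|\le\sqrt k$, so $\int\sqrt{p_kp_{k+s}}\,dy\ge c_1$ for an absolute constant $c_1>0$. Using $\cos\Phi\ge1-|\Phi|$ and the Cauchy--Schwarz inequality in Eq.~\eqref{overlap},
\begin{equation}
\bra{k+s,0}K\ket{k,0}\ge c_1-Cm/\sqrt k\ge c_1/2 ,
\end{equation}
where the last step fixes the constant in $k_0$.

\emph{Implementation.} Multiply every exponent of Eq.~\eqref{K} by $\sigma_z$. By Eq.~\eqref{ring}, each factor is needed only on the annulus $k_-/C\le u\le Ck_+$. Section~\ref{angle} provides it with bandwidth $\lambda^{O(1)}s/\sqrt{k_-}\le\sqrt d\,\lambda^{O(1)}$. The ideal gate conserves $\sigma$ and changes $L$ by exactly $\sigma s$. For given $L\ge0$ and $\sigma$, only one state has $b$ in vacuum. Equation~\eqref{svd} therefore holds with $\Pi=\Pi_0$ and $c_*=c_1/2$, and Sec.~\ref{amplify} proves Eq.~\eqref{shift}.

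\subsection{Shifts near the vacuum}\label{small}

\emph{There is a block that maps $\ket{k,0,g}$ to $\approx\ket{k+2,0,g}$ for all $0\le k\le d\lambda^{O(1)}$.}

Low Fock states have weight near $u=0$, where $\varphi$ is singular. We switch the gate off there. Let $q=\lceil\lambda\rceil$ and $\gamma(u)=\frac\pi2\sin^{2q}(\pi u)$, and take
\begin{equation}
K=-i\sigma_x\,e^{-i\varphi\sigma_z}e^{i\gamma(u)\sigma_x}e^{i\varphi\sigma_z}.
\end{equation}
By Sec.~\ref{trig}, the factor $e^{i\gamma\sigma_x}$ is a short word in $u$ of bandwidth $O(\lambda)$. Section~\ref{analytic} turns each of its calls into a word in $h$ on $|h|_\infty\le\sqrt d\,\lambda^{O(1)}$, a range that suffices by Sec.~\ref{tails}.

For the outer factors use the word of Sec.~\ref{angle} with $r^2=1/6$ and its exact inverse. For $u\le1/6$ we have $\gamma\le\frac\pi24^{-q}\approx0$, so these two words cancel where they are inaccurate. Thus $K$ is $\approx$ a block on the whole range.

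Since $\bra gK\ket g=e^{2i\varphi}\sin\gamma$, Eq.~\eqref{svd} holds with $\Pi=\Pi_0\ket g\bra g$ and
\begin{equation}
c'=\sqrt{\frac{k+1}{k+2}}\int\sin\gamma(u)\,\frac{u^{k+1}e^{-u}}{(k+1)!}\,du .
\end{equation}
The density in the integral is unimodal with maximum at most $1/e$, so the sum of its integer translates is at least $1-1/e$. Also $\sin\gamma\ge\sin^{2q}(\pi u)$, whose mean is at least $1/(2\sqrt q)$. Hence $c'\ge1/(5\sqrt q)$, and Sec.~\ref{amplify} applies.

\section{Multi-mode universality}\label{assembly}

Let $o$ be the smallest power of two that is at least $\max(16d,k_0)$. We first add $o$ photons to each data mode. To do so, apply Sec.~\ref{small} $k_0/2$ times. Then, at current offset $o'$, apply $S_s$ with the qubit in $\ket g$ and $s=\min(\lfloor o'/8\rfloor,o-o')$. After $O(\lambda)$ steps the offset is $o$. This costs one block per mode, and it leaves the lowest $\log_2d$ digits unchanged. The spare mode is in vacuum between blocks, and we now omit it from the kets.

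\emph{A gate on digit $j\ge1$.} Put $s=2^{j-1}$ and let $\beta$ be the digit. For every $k\in[o,o+d)$ with $\beta=0$, the product $S_s(i\sigma_x)^\beta$ acts as
\begin{equation}
\ket{k,g}\mapsto\ket{k+s,g},\qquad\ket{k+2s,g}\mapsto i\ket{k+s,e}.
\end{equation}
The digit is now in the qubit. A qubit rotation followed by the inverse sequence applies any $SU(2)$ gate to the digit.

\emph{A gate on digit $0$.} This would require half a photon, so we proceed differently. Let $X=e^{i\varphi}\ket g\bra e+e^{-i\varphi}\ket e\bra g$. It squares to $I$, anticommutes with $\sigma_z$ and conserves $\mathcal Q=L+\ket e\bra e$. Define
\begin{equation}
J=J_1(e^{i\pi\sigma_x/4})=e^{i\pi X/4},\qquad Y=e^{i\pi(\mathcal Q+1)\sigma_z/2}.
\end{equation}
Up to a global phase, $Y=e^{i\pi L\sigma_z/2}e^{3\pi i\sigma_z/4}$, which Sec.~\ref{digits} provides. It equals $\pm I$ for odd $\mathcal Q$ and $\pm i\sigma_z$ for even $\mathcal Q$. Therefore $K=JYJY^{-1}$ is $iX$ for odd $\mathcal Q$ and $I$ for even $\mathcal Q$.

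All factors of $K$ commute with $u$, so Eq.~\eqref{ring} makes the word for $J$ accurate throughout. Section~\ref{tails} supplies the cutoff for $Y$. For even $k$, Eq.~\eqref{svd} holds with $\Pi=\Pi_0$ for the two pairs
\begin{equation}
\ket{k,g}\mapsto\ket{k,g},\qquad\ket{k,e}\mapsto i\ket{k+1,g}.
\end{equation}
The first has $c'=1$. The second has $c'=\Gamma(k+\frac32)/\sqrt{k!(k+1)!}$, which is at least $\sqrt{2/3}$ by log-convexity of $\Gamma$. Amplification gives a block $\Sigma$ that performs both maps. Then $\Sigma W\Sigma^{-1}$ applies any $SU(2)$ gate to digit $0$ by a suitable choice of the qubit rotation $W$.

\emph{A gate on two digits.} Let $\beta,\beta'$ be digits of the same mode or of different modes. The group commutator of $(i\sigma_x)^\beta$ and $(i\sigma_z)^{\beta'}$ is $(-1)^{\beta\beta'}$, a controlled-$Z$ gate. Any two-qubit gate is a product of $O(1)$ controlled-$Z$ and one-qubit gates.

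The sequence $\mathcal C$ adds the offsets, applies the gates of $U$ in this way, and removes the offsets. It has $O(G+N)$ blocks. Each block touches at most two data modes and is accurate on the relevant $O(d^2)$ basis vectors. Passing to the operator norm on their span costs a factor $O(d)$, and the other modes do not affect this norm. The total error is at most $(G+N)\,\delta\,(d\lambda)^{O(1)}$, which is below $\epsilon$ for a large enough constant $C_0$. This proves Eq.~\eqref{main}. The photon bound follows from Sec.~\ref{tails} applied within each block, since $o+d=O(d+\lambda^2)$.

\section{Lower bounds}\label{lower}

These arguments are standard, and we include them to show what can still be improved. Consider $T$ CNODs, interleaved with rotations, at a sufficiently small fixed $\epsilon$.

A CNOD raises $\sqrt{\langle n\rangle}$ by at most $|\alpha|/2$ (see also Ref.~\cite{furches}). Preparing $\ket n$ from vacuum therefore needs $\sum|\alpha|=\Omega(\sqrt n)$. The output is also a sum of coherent states whose coefficients have total modulus at most $2^{(T+1)/2}$. Each has overlap at most $(2\pi n)^{-1/4}$ with $\ket n$, so $T\ge\frac12\log_2n-O(1)$.

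Now suppose that all $|\alpha|\le\alpha_{\max}$, with $\alpha_{\max}\ge1$. For inputs in $\mathcal H$, every intermediate state has $\sqrt{\langle n\rangle}\le\sqrt{Nd}+T\alpha_{\max}$. The output is thus Lipschitz in the $O(T)$ gate parameters, with a constant polynomial in $y=2TNd\,\alpha_{\max}$. Rounding the parameters and listing the modes addressed shows that $y^{O(T)}$ sequences approximate all others to within $\epsilon$. Up to phase, there are $e^{\Omega(D)}$ states and $e^{\Omega(D^2)}$ unitaries at mutual distance above $4\epsilon$~\cite{szarek}. Some states therefore need $T\ln y=\Omega(D)$, and some unitaries need $T\ln y=\Omega(D^2)$. For amplitudes polynomial in $D$, the last two rows of Table~\ref{tab} are optimal up to logarithmic factors.

\begin{thebibliography}{99}
\bibitem{codes} I. L. Chuang, D. W. Leung, and Y. Yamamoto, Phys. Rev. A \textbf{56}, 1114 (1997); M. H. Michael \emph{et al.}, Phys. Rev. X \textbf{6}, 031006 (2016).
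\bibitem{ecd} A. Eickbusch \emph{et al.}, Nat. Phys. \textbf{18}, 1464 (2022).
\bibitem{cnod} A. A. Diringer, E. Blumenthal, A. Grinberg, L. Jiang, and S. Hacohen-Gourgy, arXiv:2301.09831.
\bibitem{compile} C. Kang \emph{et al.}, arXiv:2303.15542; Y. Liu \emph{et al.}, arXiv:2407.10381; P.-T. Fong and H.-K. Lau, arXiv:2508.20261.
\bibitem{fock} S. Jin \emph{et al.}, arXiv:2602.12156; S. Austin, Z.-Y. Wei, K. Srinivasan, and A. V. Gorshkov, arXiv:2607.14239; T. Roy, arXiv:2608.23389.
\bibitem{lens} M. Li \emph{et al.}, arXiv:2601.05118.
\bibitem{zhou} S. Zhou and A. Lucas, arXiv:2608.07696.
\bibitem{hastrup} J. Hastrup, K. Park, J. B. Brask, R. Filip, and U. L. Andersen, Phys. Rev. Lett. \textbf{128}, 110503 (2022).
\bibitem{brenner} L. Brenner, B. Dias, and R. Koenig, arXiv:2509.18854.
\bibitem{furches} J. Furches and C. Ortiz Marrero, arXiv:2612.37973.
\bibitem{qht} S. Jain, V. Iyer, R. D. Somma, N. Bao, and S. P. Jordan, arXiv:2510.04929.
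\bibitem{circular} \emph{Efficient Quantum Hermite Transform via Circular Modes}, arXiv:2612.19632.
\bibitem{draper} T. G. Draper, arXiv:quant-ph/0008033.
\bibitem{shende} V. V. Shende, S. S. Bullock, and I. L. Markov, IEEE Trans. Comput.-Aided Des. \textbf{25}, 1000 (2006).
\bibitem{phase} J. H. Shapiro and S. S. Wagner, IEEE J. Quantum Electron. \textbf{20}, 803 (1984); G. M. D'Ariano and M. F. Sacchi, Phys. Rev. A \textbf{52}, R4309 (1995).
\bibitem{uhrig} G. S. Uhrig, Phys. Rev. Lett. \textbf{98}, 100504 (2007).
\bibitem{barrington} D. A. Barrington, J. Comput. Syst. Sci. \textbf{38}, 150 (1989); for one-qubit programs, A. Cosentino, R. Kothari, and A. Paetznick, arXiv:1304.5164.
\bibitem{haah} J. Haah, Quantum \textbf{3}, 190 (2019), Theorem 2.
\bibitem{gslw} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838, Theorems 26 and 27; see also T. J. Yoder, G. H. Low, and I. L. Chuang, Phys. Rev. Lett. \textbf{113}, 210501 (2014).
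\bibitem{szarek} S. J. Szarek, Banach Center Publ. \textbf{43}, 395 (1998).
\end{thebibliography}

\end{document}
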